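\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}
\title{Can a supermassive charged gravitino pass unnoticed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meissner and Nicolai have proposed that dark matter contains gravitinos of charge $\pm2e/3$ and nearly Planck mass, and that one event in MACRO and one in LZ may be due to them. In this note we derive lower bounds on the nuclear recoils caused by a slow positive charge. They hold in the usual binary collision description, require no model of electronic screening, and use only atomic binding energies as input. The bound on the stopping power is a Bohr-type formula whose constant is optimal up to a factor $4/3$. For $10^{-4}\le\beta\le10^{-3}$ it exceeds the threshold of MACRO's plastic track detector. With the published detector response, this excludes the proposed flux even at $30$ km/s. In liquid xenon the bounds require hundreds of visible recoils per meter, in conflict with the isolated LZ recoil. The gravitino interpretation of the MACRO event is ruled out by the trigger timing.
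\end{abstract}
\maketitle

\section{Introduction}

Dark matter (DM) need not be electrically neutral if its constituents are heavy enough to be very rare. Starting from the fermion spectrum of $N\!=\!8$ supergravity, Meissner and Nicolai have proposed stable color singlet gravitinos of charge $\pm\frac23e$ as such a constituent \cite{MN19}. For a mass of $10^{18}$ GeV and a speed of 30 km/s, typical of particles bound to the Solar System, they estimate the flux
\beq\label{flux}
\Phi_0\simeq0.03\ {\rm m^{-2}yr^{-1}sr^{-1}}=9.5\cdot10^{-14}\ {\rm cm^{-2}s^{-1}sr^{-1}} .
\eeq
In \cite{MN23} they suggested that an event discarded by MACRO \cite{LIP} could have been such a particle, and that others were missed because they ionize too little. The decision was left to a future experiment. The electronic excitation expected in JUNO has since been calculated \cite{Kruk}. Most recently, the 248 keV nuclear recoil reported by LZ \cite{LZ} has also been attributed to a gravitino \cite{MN26}.

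It is well known that slow charges lose energy to nuclei \cite{Bohr,LSS,ZBL} and can be seen in scintillators \cite{Ficenec}. The work closest to ours is that of Bakari et al.\ \cite{Bakari}, who used a model screening function to compute the response of MACRO to integer charges. The collaboration then stated its sensitivity for charges $\ge e$ \cite{Rare}, and its limits have been carried over to other charged relics \cite{Perl,Lehmann}. White dwarfs give much stronger constraints on the Galactic abundance \cite{FGR}, but these rest on stellar modeling and do not address a population bound to the Sun. For a fractional charge at 30 km/s the difficulty is that the collisions take place inside the electron cloud. One might therefore suspect that screening makes the particle nearly invisible.

In this note we show that no form of screening can do so. Our main result is the inequality (\ref{S}) for the nuclear stopping power, together with the bound (\ref{count}) on the number of hard recoils. We have not found either in the literature. They allow us to test the flux (\ref{flux}) and the LZ interpretation with existing data.

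\section{Slow superheavy charges in ordinary matter}

Consider an infinitely heavy particle of charge $qe$, with $0<q\le1$, and speed $v=\beta c$. In its rest frame an atom of mass $M$ and nuclear charge $Ze$ arrives with energy $E=\frac12Mv^2$. A deflection by the angle $\chi$ gives the atom the laboratory recoil energy
\beq
T=2E(1-\cos\chi)=4E\sin^2(\chi/2).
\eeq
We work throughout in the standard framework of range theory \cite{LSS,ZBL}: independent binary collisions, with the nucleus moving classically in the central adiabatic potential. In all our applications $qZ\alpha/\beta\ge29$ and $\beta<\alpha$, as these approximations require. Electronic energy loss is omitted.

Let $H(Z,q)$ be the Coulomb Hamiltonian of $Z$ electrons in the field of a charge $Ze$ at the origin and a charge $qe$ at distance $r$. Let ${\cal E}(Z,q)$ be the bottom of its spectrum. The potential is
\beq
V_q(r)=\frac{qZe^2}{r}+{\cal E}(Z,q)-{\cal E}(Z,0).
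\eeq
We bound it by the familiar concavity argument for Coulomb systems \cite{NT}. Since $H(Z,q)=(1-q)H(Z,0)+qH(Z,1)$, the variational principle gives
\beq\label{proton}
V_q(r)\ge q\,V_1(r),
\eeq
where $V_1$ is the potential for a proton. Next, $H(Z,1)$ is the average, with weights $Z/(Z+1)$ and $1/(Z+1)$, of two Hamiltonians with a single nucleus of charge $(Z+1)e$, placed at one center or the other. Hence ${\cal E}(Z,1)$ is at least the energy of the singly charged ion of the next element. Finally $H(Z,q)\le H(Z,0)$. Altogether,
\beq\label{band}
\frac kr-\Delta\le V_q(r)\le\frac kr,\qquad k=qZe^2,\qquad \Delta=q\,(W^+_{Z+1}-W_Z),
\eeq
where $W_Z$ and $W^+_{Z+1}$ are the total electronic binding energies of the atom and of that ion.

These energies are tabulated \cite{NIST}. They are $1030.1$ and $1471.5$ eV for C and N$^+$, and $2043.8$ and $2698.5$ eV for O and F$^+$. For Xe and Cs$^+$ they differ by about 9.2 keV. With $q=\frac23$ and $e^2=14.40$ eV\,\AA, and rounding $\Delta$ upwards, we obtain
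\beq\label{set1}
(k/{\rm eV\,\AA},\ \Delta/{\rm eV})=(57.6,\,300)_{\rm C},\quad(76.8,\,445)_{\rm O},\quad(518.4,\,6500)_{\rm Xe}.
\eeq

The gravitino may carry an electron, bound by $q^2\,{\rm Ry}=6.05$ eV. The same argument with $Z+1$ electrons then adds $(1-q)A+qI-q^2\,{\rm Ry}$ to $\Delta$, where $A$ is the electron affinity of the target and $I$ is the first ionization energy of the next element. This is about 4 eV for C and 6 eV for O, and is covered by (\ref{set1}). The upper bound rises by at most 6.05 eV. That shift does not enter our stopping bound and is negligible for xenon.

At low speed one can do better by using an empirical proton potential in (\ref{proton}). The standard choice \cite{ZBL} is $V_1\simeq Ze^2\psi(r/a)/r$, with $a=0.4685\,{\rm \AA}/(1+Z^{0.23})$ and
\[
\psi(x)=0.1818\,e^{-3.2x}+0.5099\,e^{-0.9423x}+0.2802\,e^{-0.4029x}+0.02817\,e^{-0.2016x}.
\]
Being convex, $\psi$ lies above its tangent at $x=2$, so $\psi(x)\ge0.478-0.1282x$. Allowing a further 5 eV for chemical effects, we obtain a second lower bound of the form $k/r-\Delta$, with
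\beq\label{set2}
(k/{\rm eV\,\AA},\ \Delta/{\rm eV})=(27.5,\,45)_{\rm C},\quad(36.7,\,60)_{\rm O}.
\eeq
Unlike (\ref{set1}), these values are only as reliable as the proton potential. We will keep the two sets apart.

\section{Lower bounds on nuclear recoils}

A more repulsive potential need not deflect more strongly at a given impact parameter, so (\ref{band}) cannot simply be inserted into a scattering formula. Nevertheless the following statements hold. Let $V$ be any continuous potential on $r>0$ such that
\beq\label{hyp}
\frac kr-\Delta\le V(r)\le\frac{k'}r
\eeq
for some positive $k,k',\Delta$. Then the stopping cross section $S=\int T\,d\sigma$ satisfies
\beq\label{S}
\boxed{\;S\ \ge\ \frac{3\pi}{2}\,\frac{k^2}{E+\Delta}\,\ln\Big(1+\frac E\Delta\Big)\;}
\eeq
If moreover $k'=k$, the cross section for recoils of at least $T_0=4E\sin^2(\theta/2)$, with $0<\theta<\pi$, satisfies
\beq\label{count}
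\sigma(T\ge T_0)\ \ge\ \Big(\frac k{2E}\Big)^2\,\frac{(2-\eta)^2}{\eta},\qquad \eta\equiv\theta+\frac{\pi\Delta}E ,
\eeq
whenever $\eta<2$.

The constant in (\ref{S}) cannot be raised beyond $2\pi$. Indeed, $V=\max(k/r-\Delta,0)$ gives Bohr's value $S\simeq(2\pi k^2/E)\ln(E/\Delta)$ for $E\gg\Delta$, and the hard sphere value $2\pi E(k/\Delta)^2$ for $E\ll\Delta$. In both limits (\ref{S}) yields three quarters of the exact answer.

The proofs rest on a one-sided version of Firsov's inversion formula \cite{Firsov}, which we derive first. Put $y(r)=r^2(1-V(r)/E)$. At impact parameter $b$ the turning point $r(b)$ is the largest root of $y(r)=b^2$, and
\beq\label{chi}
\chi(b)=\pi-2\varphi(b)\le\pi,\qquad \varphi(b)=\int_{r(b)}^\infty\frac{b\,dr}{r\sqrt{y(r)-b^2}} .
\eeq
Let $r_\pm(b)$ be the turning points for the upper and lower potentials in (\ref{hyp}):
\beq
r_+=d_++\sqrt{d_+^2+b^2},\qquad r_-=\frac{d+\sqrt{d^2+b^2}}{\sqrt{1+\Delta/E}},\qquad
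d_+=\frac{k'}{2E},\qquad d=\frac{k}{2\sqrt{E(E+\Delta)}} .
\eeq
Then $r_-\le r(b)\le r_+$. Let $\chi_+=2\arctan(d_+/b)$ be the Rutherford angle for $k'/r$. We claim that for all $0<\tau<R$
\beq\label{rule}
\int_\tau^R\frac{\chi(b)-\chi_+(b)}{\sqrt{b^2-\tau^2}}\,db\ \ge\ -\pi\ln\frac{r_+(\tau)}{r_-(\tau)} .
\eeq

To see this, insert (\ref{chi}) into $\int_\tau^R2\varphi\,db/\sqrt{b^2-\tau^2}$ and exchange the two integrations, whose integrand is positive. Only $r>r_-(\tau)$ contributes. At fixed $r$ the allowed values of $b$ satisfy $\tau^2<b^2<\min(R^2,y(r))$, and
\[
\int\frac{2b\,db}{\sqrt{(b^2-\tau^2)(y-b^2)}}\le F(y)\equiv
\begin{cases}\pi,& y\le R^2,\\[2pt] 2\arcsin\sqrt{(R^2-\tau^2)/(y-\tau^2)},& y>R^2.\end{cases}
\]
The function $F$ is non-increasing, and $y(r)\ge y_+(r)\equiv r^2-2d_+r$. Therefore
\[
\int_\tau^R\frac{2\varphi\,db}{\sqrt{b^2-\tau^2}}\le\int_{r_-(\tau)}^\infty F(y_+)\frac{dr}r
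\le\pi\ln\frac{r_+(\tau)}{r_-(\tau)}+\int_{r_+(\tau)}^\infty F(y_+)\frac{dr}r .
\]
The last integral is exactly the value of the left hand side for the potential $k'/r$. This proves (\ref{rule}). It also shows that $\varphi$ is finite for almost every $b$, so that orbiting need not be excluded.

We now turn to (\ref{S}). Differentiation with respect to $d_+$ shows that $\int_\tau^\infty\chi_+\,db/\sqrt{b^2-\tau^2}=\pi\ln(r_+(\tau)/\tau)$. As $R\to\infty$, the lower bound which (\ref{rule}) places on the integral of $\chi$ therefore increases to $\pi g(\tau)$, where
\beq
g(\tau)=\ln\frac{r_-(\tau)}\tau,\qquad g'(\tau)=-\frac{d\,\omega(\tau)}\tau,\qquad \omega(\tau)\equiv\frac1{\sqrt{\tau^2+d^2}} .
\eeq
The function $g$ vanishes at $\tau=B\equiv k/\Delta$.

To pass from $\chi$ to $1-\cos\chi$ we use
\beq\label{young}
1-\cos\chi\ge\lambda\chi-\kappa\lambda^2\qquad\text{for }\chi\le\pi,\quad0\le\lambda\le s,
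\eeq
with $s=0.72$ and $\kappa=0.53$. For $\chi\le0$ this is trivial. On $[0,\pi]$ the maximum of $\lambda\chi-1+\cos\chi$ is attained at $\arcsin\lambda$ or at $\pi$. The first value is $\int_0^\lambda\arcsin u\,du$, whose ratio to $\lambda^2$ increases with $\lambda$ and is below $0.527$ at $\lambda=s$. The second is $\pi\lambda-2$, and $\pi\lambda-2-\kappa\lambda^2$ increases on $[0,s]$ and is still negative at $s$. This establishes (\ref{young}).

We apply (\ref{young}) with
\beq
\lambda(b)=\frac{s\,d}{b}\,m(b),\qquad m(b)=\int_0^{\min(b,B)}\frac{\omega(\tau)\,\tau\,d\tau}{\sqrt{b^2-\tau^2}} .
\eeq
This is allowed, because $\omega\le1/d$ gives $m\le b/d$. Multiply by $b$, integrate over $0<b<R$, use (\ref{rule}) and let $R\to\infty$. The result is
\beq\label{dual}
\int_0^\infty(1-\cos\chi)\,b\,db\ \ge\ \pi s\,d\int_0^B\omega\,g\,\tau\,d\tau-\kappa s^2d^2Q,\qquad Q\equiv\int_0^\infty m^2\,\frac{db}b .
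\eeq
An integration by parts shows that the first integral on the right equals $d\cdot L$, with
\beq\label{L}
L=\int_0^B(1-d\,\omega)\,\frac{d\tau}\tau=\ln\frac{d+\sqrt{B^2+d^2}}{2d}=\ln\Big(1+\frac E\Delta\Big).
\eeq
Here we used $\sqrt{B^2+d^2}/d=1+2E/\Delta$.

For $Q$ we need the elementary integral
\[
\int_\tau^\infty\frac{db}{b\sqrt{(b^2-\tau^2)(b^2-\tau'^2)}}=\frac1{2\tau\tau'}\ln\frac{\tau+\tau'}{\tau-\tau'}\qquad(\tau'<\tau).
\]
Setting $\tau'=u\tau$, we can then write $Q$ and $L$ in the same form:
\[
Q=\int_0^B\!d\tau\,\tau\,\omega(\tau)\int_0^1\!du\,\omega(u\tau)\ln\frac{1+u}{1-u},\qquad
L=\int_0^B\!d\tau\,\tau\,\omega(\tau)\int_0^1\!du\,\omega(u\tau)\,u .
\]
The function $\ln\frac{1+u}{1-u}-(4\ln2)\,u$ has zero integral over $(0,1)$ and changes sign once, from negative to positive. Since $\omega$ is decreasing, it follows that $Q\le(4\ln2)L$. The right hand side of (\ref{dual}) is thus at least $(\pi s-4\kappa s^2\ln2)\,d^2L$, and the numerical factor is $1.5001\ldots>\frac32$. Multiplication by $4\pi E$ gives (\ref{S}).

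To prove (\ref{count}), note that $k'=k$ implies $r_+/r_-\le1+\Delta/E$. Multiply (\ref{rule}) by $\tau$ and integrate over $0<\tau<R$. Using $\chi_+\ge2d_+/\sqrt{b^2+d_+^2}$, we find
\[
\int_0^R\chi\,b\,db\ \ge\ 2d_+(\rho-d_+)-\frac{\pi\Delta}{2E}R^2,\qquad\rho\equiv\sqrt{R^2+d_+^2}.
\]
Every impact parameter with $\theta\le\chi\le\pi$ contributes to $\sigma(T\ge T_0)$, and all others have $\chi<\theta$. The left hand side is therefore at most $\frac12(\theta R^2+\sigma)$. Hence $\sigma\ge4d_+(\rho-d_+)-\eta(\rho^2-d_+^2)$, and the choice $\rho=2d_+/\eta$ gives (\ref{count}).

The count improves considerably if screening grows with distance, meaning that $rV(r)\le r_0V(r_0)$ whenever $r\ge r_0$ and $V(r_0)>0$. The standard screening functions have this property, but we have not derived it, and we will say where it is used. It gives
\beq\label{mono}
\sigma(T\ge T_0)\ \ge\ \frac{\pi k^2(1-w)}{(\Delta+wE)^2},\qquad w\equiv\frac{2\sin(\theta/2)}{1+\sin(\theta/2)} .
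\eeq
Indeed, suppose that $\pi b^2$ is smaller than the right hand side. Then $V\ge wE$ at $r=b/\sqrt{1-w}$, so the turning point lies at or beyond this radius, and $V(r(b))/E=1-b^2/r(b)^2\ge w$. Outside $r(b)$ the potential is bounded above by the Coulomb potential with the same turning point. By (\ref{chi}), $\chi$ is at least the deflection in that potential, which is at least $\theta$.

\section{The MACRO experiment revisited}

We begin with the special event (run 15871, event 5649), for which the information in \cite{LIP} is sufficient. In \cite{MN23} the hits in the lower and central scintillator layers are assigned to a slow upward particle, and the upper hit to an unrelated cause. However, the trigger required hits in at least three faces within 400 ns, and only three counters took part. The lower and central layers are more than 4 m apart. A particle producing both hits must therefore have
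\beq
\beta>\frac{4\ {\rm m}}{c\cdot400\ {\rm ns}}>0.03 ,
\eeq
which is more than ten times the Galactic escape speed. At 30 km/s the two hits would have been over $130\,\mu$s apart.

A faster particle does not fit either. For $0.03\le\beta\le0.25$ the Bethe formula gives more than 7 MeV/cm for charge $\frac23e$, or more than 90 MeV over the shortest accepted path of 13 cm. The collaboration infers less than 7 MeV in each of these two counters. Furthermore, the value 0.66 MeV/cm that suggested a fractional charge was measured in the {\em upper} counter, whose signal this interpretation sets aside. The event thus cannot be a DM gravitino of either sign.

Would MACRO have missed a real one? Besides its electronic detectors it contained sheets of the plastic CR-39, $({\rm C_{12}H_{18}O_7})_n$, which need no trigger. A particle leaves an etchable track if its restricted energy loss, the loss deposited near the trajectory, exceeds about $26$ MeV\,cm$^2$/g \cite{NTD}. The material was calibrated with fast and slow ions, and nuclear stopping was found to contribute fully \cite{Cecchini}. We accordingly identify the restricted loss with the stopping power. This is safest at the lowest speeds, where recoil ranges are short.

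Table~\ref{tab} gives the bound (\ref{S}), summed over carbon and oxygen. We leave out hydrogen, whose recoils at 30 km/s are comparable to bond energies. The entries follow from $E_{\rm C}=55.9$ eV and $E_{\rm O}=74.5$ eV at $\beta=10^{-4}$, and from the fact that 1 eV\,\AA$^2$ per monomer equals $0.2196$ MeV\,cm$^2$/g.

\begin{table}[h]
\begin{tabular}{l|ccccc}
$\beta/10^{-4}$ & 1 & 2 & 3 & 5 & 10\\ \hline
from binding energies, (\ref{set1}) & \ 32\ & \ 73\ & \ 85\ & \ 72\ & \ 36\ \\
from the proton potential, (\ref{set2})\ \ & 133 & 111 & -- & -- & --
\end{tabular}
\caption{Lower bounds on the nuclear stopping power of CR-39 for charge $+\frac23e$, in MeV\,cm$^2$/g. The second row is shown where it improves on the first.}\label{tab}
\end{table}

As a function of $E$, the right hand side of (\ref{S}) has a single maximum. For both elements its value with (\ref{set1}) is smaller at $\beta=10^{-4}$ than at $10^{-3}$. Consequently
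\beq\label{loss}
\frac{dE}{dx}\ \ge\ 32\ {\rm MeV\,cm^2/g}\qquad\text{for all }10^{-4}\le\beta\le10^{-3}.
\eeq
This is about sixteen times the loss of a minimum ionizing muon, and lies above the threshold. At 30 km/s the second row exceeds the threshold fivefold. It corresponds to a relativistic sodium nucleus, which is well inside the calibrated range \cite{Cecchini}.

In \cite{Bakari} transfers below 12 eV are not counted. The conclusion survives this cut if we use (\ref{set2}) and the monotonicity behind (\ref{mono}). At $\beta=10^{-4}$ both elements have $k/E\ge0.492$ \AA\ and $\Delta/E\le0.806$. For $T_0=\frac14E$, $E$ and $\frac94E$, all above 12 eV, the cross sections are then at least $0.313$, $0.116$ and $0.039$ \AA$^2$. These recoils alone contribute
\[
S\ge\big(\tfrac14\cdot0.313+\tfrac34\cdot0.116+\tfrac54\cdot0.039\big)E\ {\rm \AA}^2=0.214\,E\ {\rm \AA}^2
\]
per atom, or 56 MeV\,cm$^2$/g.

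MACRO found no candidate track. For an isotropic flux with full angular acceptance its track-etch limit is $1.5\cdot10^{-16}\,{\rm cm^{-2}s^{-1}sr^{-1}}$ at 90\% confidence \cite{Final}. A track is revealed only within the angle $\arccos(1/p)$ of the normal, where $p>1$ is the ratio of the track and bulk etching rates \cite{NTD}. This retains the fraction $1-p^{-2}$ of the particles crossing a sheet. The flux of positive gravitinos in the range (\ref{loss}) therefore obeys
\beq\label{limit}
\Phi_+\ <\ \frac{1.5\cdot10^{-16}}{1-p^{-2}}\ {\rm cm^{-2}s^{-1}sr^{-1}} .
\eeq
The proposal has equal numbers of both signs \cite{MN26}, so (\ref{flux}) predicts about $730\,(1-p^{-2})$ tracks from the positive ones alone. The value of $p$ depends on the speed and on the production batch, and we leave it explicit. The prediction is excluded as soon as $p>1.002$. For $p=1.1$, as an illustration, it would mean more than 120 tracks.

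We stress that (\ref{limit}) takes MACRO's published threshold and acceptance at face value, since we cannot check the scanning efficiency for faint tracks. An earlier study of a different CR-39 found nuclear stopping to be only about one fifth as effective as ionization \cite{SIP}. If that applied to MACRO's material, contrary to its calibration, our bound at 30 km/s would only just reach the threshold.

\section{The LZ event}

A xenon recoil of 248 keV requires $E\ge62$ keV, that is $v\gtrsim300$ km/s. Galactic particles reach about 800 km/s, where $E\simeq440$ keV. We count recoils above $T_0=14$ keV, where the efficiency of LZ exceeds 90\% \cite{MN26}, and take $1.33\cdot10^{22}$ atoms per cm$^3$. With (\ref{set1}) we obtain Table~\ref{tab2}. All three bounds decrease with $E$ in this range.

\begin{table}[h]
\begin{tabular}{l|cc}
 & \ $E=62$ keV\ & \ $E=440$ keV\ \\ \hline
recoils per cm, any screening, (\ref{count}) & 40 & 6.4\\
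recoils per cm, monotone screening, (\ref{mono})\ \ & 750 & 150\\
energy loss in MeV/cm, (\ref{S}) & 57 & 15
\end{tabular}
\caption{Lower bounds for charge $+\frac23e$ in liquid xenon.}\label{tab2}
\end{table}

At $E=62$ keV the first entry corresponds to $\sigma\ge3\cdot10^{-25}$ m$^2$. This is 300 times the estimate of $10^{-27}$ m$^2$ which \cite{MN26} gives for an even lower threshold. The geometric size of the nucleus, also used there, plays no role, because the distance of closest approach always exceeds 100 fm.

The collisions form a Poisson process. Given the observed recoil, the probability of no further recoil above 14 keV along a path $\ell$ is thus at most
\beq
\exp(-6.4\,\ell/{\rm cm}).
\eeq
This is below $10^{-13}$ already for $\ell=5$ cm. Over the one meter path assumed in \cite{MN26}, more than 600 such recoils are expected. Nor does it help to suppose that several recoils were merged into one signal, since the mean loss reaches 248 keV within 0.2 mm.

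Our proof uses a repulsive core and does not cover a bare negative gravitino. For that case we rely on the standard estimate. Rutherford's cross section is independent of the sign of the charge, and at $E=62$ keV the relevant impact parameters are below 2 pm, compared with a screening length of 12 pm. One then expects about $10^3$ recoils per cm, with the same conclusion.

\section{Conclusions}

Within the binary collision description, atomic binding energies alone set a lower limit on the energy that a slow positive charge gives to nuclei. For the supermassive gravitino our findings are:
\begin{itemize}
\item the special MACRO event is incompatible with a slow particle of either sign, because of the trigger window and the deposited energies;
\item the isolated LZ recoil is incompatible with a positive gravitino for any screening, and with a negative one by the standard Rutherford estimate; and
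\item given the published detector response, MACRO's track-etch data imply (\ref{limit}) and exclude the flux (\ref{flux}), also at 30 km/s.
\end{itemize}
We make no claim for speeds well below 30 km/s, where collision energies approach chemical bond energies. Nothing here bears on the group theoretic motivation for these gravitinos, and they could still form a small fraction of DM. Searches for such a fraction, at JUNO or elsewhere, should add the dense chain of nuclear recoils to the electronic signal calculated in \cite{Kruk}.

\end{document}
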